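# No L² eigenfunctions on universal and abelian covers of compact surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Laplacian on the noncompact universal cover of a closed Riemannian surface has no eigenvalues, with no assumption on the curvature. The same holds for periodic magnetic Schrödinger operators on every regular cover of a compact surface whose deck group virtually surjects onto $\mathbb Z$. On every infinite abelian cover the spectrum is purely absolutely continuous. The proof twists the operator by non-unitary rank one local systems and analyses the resulting pairing of Prym differentials.

## 1. Introduction

Can a periodic Schrödinger operator on an infinite cover of a compact manifold have a square-integrable eigenfunction? For abelian covers this is the flat band problem. For universal covers of negatively curved manifolds it is the problem of absence of point spectrum. We settle both in dimension two.

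Let $M$ be a compact connected smooth Riemannian surface, possibly non-orientable and possibly with smooth boundary. Let $\hat M\to M$ be a connected regular cover with deck group $\Gamma$. Fix a smooth real 1-form $A$ on $M$ and a real $V\in L^q(M)$, $q>1$. On each boundary component impose either the Dirichlet condition or a Robin condition with bounded real coefficient $b$ (Neumann if $b=0$). Lift these data to $\hat M$, and let $H$ be the self-adjoint operator on $L^2(\hat M)$ with form
$$\int_{\hat M}\big(|(d+iA)u|^2+V|u|^2\big)+\int_{\partial\hat M}b|u|^2 .$$
The form domain consists of the $H^1$ functions vanishing on the Dirichlet components.

**Theorem 1.**

(a) If a finite index subgroup of $\Gamma$ surjects onto $\mathbb Z$, then $H$ has no eigenvalues.

(b) If $\Gamma$ is infinite and virtually abelian, then the spectrum of $H$ is purely absolutely continuous.

**Corollary 2.**

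(i) Let $M$ be a closed surface other than $S^2$ or $\mathbb{RP}^2$, with any smooth metric. The Laplacian on its universal cover has no eigenvalues, and this remains true after adding a periodic potential.

(ii) Remove from the plane a nonempty, locally finite, doubly periodic family of disjoint smooth closed topological discs. Take a smooth periodic metric, a smooth periodic magnetic field with flux per cell in $2\pi\mathbb Q$, and periodic $V$ and boundary conditions as above. Then the spectrum is purely absolutely continuous. In particular, no Landau level survives as an eigenvalue.

*Proof.* In (i), $\pi_1(M)$ surjects onto $\mathbb Z$. In (ii), pass to a sublattice for which the flux lies in $2\pi\mathbb Z$. The magnetic connection then descends to a line bundle on the torus. This bundle is trivial on the perforated torus $M$, so Theorem 1(b) applies. ∎

### Previous results

*Abelian covers.* Thomas [Th] proved absolute continuity for periodic potentials in Euclidean space. In the plane, Birman–Suslina [BS] added periodic magnetic potentials and Morame [Mo] added variable metrics. Sobolev–Walthoe [SW] and Shargorodsky–Sobolev [SS] treated simply connected periodic waveguides, the latter with rough coefficients. In these two-dimensional results the quotient has Euler characteristic zero. For smooth periodic metrics on $\mathbb R^d$, $d\ge3$, the problem is open [Ku, Conjecture 6.13]; Fu–Huang [FH] recently proved the generic case.

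The preprint [KT] of Kuchment–Taskinen states absolute continuity for Schrödinger operators in periodically perforated Euclidean space. I do not use it, and I claim no priority for the Euclidean non-magnetic case of Corollary 2(ii).

*Universal covers.* The Laplacian in constant curvature is classical. Xavier [Xa], Donnelly–Garofalo [DG] and Ballmann–Mukherjee–Polymerakis [BMP] obtain continuity properties of the spectrum under convexity, curvature or homogeneity hypotheses. Without periodicity, negative curvature does not exclude eigenvalues [Do].

*Graphs.* Recent discrete analogues concern maximal abelian covers of regular graphs [LMST], indicable groups [Bo] and regular hyperbolic tilings [Na].

### What is new

The new range of Theorem 1 is $\chi(M)<0$, with no hypothesis of curvature, symmetry, smallness or genericity. To my knowledge, part (a) was open even for the universal cover of a general negatively curved closed surface, and for periodic potentials on the hyperbolic plane. Likewise, I know of no earlier proof of (b) for general abelian covers of closed surfaces of genus at least two.

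I do not treat deck groups outside the class in (a), and I do not exclude singular continuous spectrum outside the class in (b).

Some restriction on the dimension is necessary (compare [KOS]). The metric
$$dx^2+dy^2+d\theta^2+\sin^2\theta\,(d\phi-x\,dy)^2$$
on $\mathbb R^2\times S^2$ has a compact quotient by $\mathbb Z^2$. On functions $f(x,y)\sin\theta\,e^{i\phi}$ its Laplacian is a Landau Hamiltonian plus a constant, so it has eigenvalues.

### Method and credit

The starting point is the passage from unitary to arbitrary flat line bundles in Freixas i Montplet–Wentworth [FW], especially their Section 5, which builds on Fay [Fa]. There a complex character determines holomorphic line bundles on both $X$ and $\overline X$. The determinant of the non-self-adjoint twisted Laplacian is expressed through the pairing between their Prym differentials. Information is then propagated from the unitary locus by holomorphy.

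We use this mechanism with von Neumann dimensions in place of determinants. An eigenspace persists along a complex line of characters. Along a suitable sequence going to infinity on this line, the two line bundles nearly coincide again, and the rescaled Prym pairing becomes positive. This forces the eigenspace to vanish.

Complex quasimomenta go back to [Th]. Holomorphic phases with critical points come from inverse problems [Bu, GT]. Lemma 4 uses Brown's subharmonicity [Br] and is related to Lück's twisted $L^2$-invariants [Lü2]. Boundaries are removed by doubling, as in [SW].

## 2. Reduction to a $\bar\partial$-problem

Let $X$ be a closed connected Riemann surface with a smooth conformal metric. Let $\pi:\hat X\to X$ be a connected regular cover whose group $\Gamma$ surjects onto $\mathbb Z$, and let $L$ be a flat Hermitian line bundle on $X$.

We regard sections of $\pi^*L$ as sections over $X$ of the bundle of Hilbert spaces
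$$E_x=\ell^2(\pi^{-1}x)\otimes L_x .$$
It has a flat unitary connection $\nabla=\partial+\bar\partial$, which commutes with $\Gamma$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the fibre product and norm, and $(\cdot,\cdot)$ and $\|\cdot\|$ for their $L^2$ versions. Products are linear in the first variable.

Let $\mu$ be a finite complex measure on $X$ such that, for every $\varepsilon>0$,
$$\int|f|^2\,d|\mu|\le\varepsilon\|df\|^2+C_\varepsilon\|f\|^2\qquad(f\in C^\infty(X)).\tag{2.1}$$
Points have zero capacity, so $|\mu|$ has no atoms. Inequality (2.1) extends to Lipschitz functions. Applying it to $|u|$ for smooth sections $u$ shows that $\|u\|_\mu=(\int|u|^2d|\mu|)^{1/2}$ extends continuously to $H^1(E)$.

**Theorem 3.** Let $\rho\in W^{2,4}(X)\subset C^1(X)$ be strictly positive. If $u\in H^1(E)$ satisfies
$$(\rho\,\bar\partial u,\bar\partial v)+\int\langle u,v\rangle\,d\mu=0\qquad\text{for all }v\in H^1(E),$$
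then $u=0$.

*Proof of Theorem 1, assuming Theorem 3.* (a) Let $Hu=\lambda u$. Replacing $M$ by a finite cover, we may assume that $\Gamma$ surjects onto $\mathbb Z$. If $M$ is non-orientable, pull everything back to its orientation cover and take a component of the pulled-back cover. This replaces $\hat M$ by a cover of degree at most two, and $\Gamma$ by a subgroup of index at most two. So we may assume that $M$ is oriented.

After a gauge transformation on $M$, the normal component of $A$ vanishes on $\partial M$. Double $M$ along its Dirichlet components, if any, and extend $u$ oddly. Then double along the remaining components, if any, and extend $u$ evenly. Isothermal coordinates, smooth up to the boundary, make the result a closed Riemann surface $X$. The pulled-back $\Gamma$-cover $\hat X$ is connected. The pull-back of $A$ is Lipschitz, because its normal component vanishes on the seams. We have
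$$\int_{\hat X}\langle(d+iA)u,(d+iA)v\rangle+\int_{\hat X}u\bar v\,d\mu_0=0\qquad(v\in H^1(\hat X)),\tag{2.2}$$
where $\mu_0$ is the sum of $(V-\lambda)\,d\mathrm{vol}+b\,ds$ over the copies of $M$. Indeed, (2.2) is the original weak equation tested against the signed sum of the restrictions of $v$ to the copies of $\hat M$. That sum vanishes on the Dirichlet components.

The first integral in (2.2) is conformally invariant. Integration by parts writes it as
$$2\int\langle(\bar\partial+iA^{0,1})u,(\bar\partial+iA^{0,1})v\rangle+\int u\bar v\,d\mu_1,$$
where $\mu_1=\pm dA$ has bounded density. By the Hodge decomposition and elliptic regularity, $iA^{0,1}=\bar\partial\varphi+\bar\beta$, with $\varphi\in W^{2,4}(X)$ and $\beta$ a holomorphic 1-form.

Let $L$ be the trivial bundle with the flat unitary connection $d+\bar\beta-\beta$. Then $e^\varphi u$ satisfies the equation of Theorem 3 with
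$$\rho=2e^{-2\operatorname{Re}\varphi},\qquad \mu=e^{-2\operatorname{Re}\varphi}(\mu_0+\mu_1).$$
Condition (2.1) follows from compactness of the Sobolev and trace embeddings. Hence $u=0$.

(b) We may assume $\Gamma=\mathbb Z^d$, $d\ge1$. Floquet theory gives $H\cong\int^\oplus_{(0,2\pi)^d}H(t)\,dt$. Here $H(t)$ is the operator on $M$ with magnetic potential $A+\sum t_i\theta_i$, for fixed closed forms $\theta_i$. Its resolvent is compact and real analytic in $t$. Such a direct integral has no singular continuous spectrum [FS]. Now apply (a). ∎

The rest of the paper proves Theorem 3.

## 3. Two lemmas on von Neumann dimension

*Module* means Hilbert $\Gamma$-module. Submodules are closed, and a *$\Gamma$-map* is a bounded equivariant operator. The symbols $\operatorname{tr}$ and $\dim$ denote the von Neumann trace and dimension. We use these standard facts [At, Lü1].

* The trace is faithful and normal. A bounded sequence of $\Gamma$-maps with $\operatorname{tr}(B_n^*B_n)\to0$ tends to zero strongly.
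* For a $\Gamma$-map $T$ on $Z$, $\dim Z=\dim\ker T+\dim\overline{\operatorname{ran}T}$. In particular, taking preimages does not increase codimension.
* The Sobolev spaces $H^s$, $s\ge0$, of $E$-valued forms are modules. The dimension of a submodule is the ordinary trace of $1_{\mathcal F}P1_{\mathcal F}$, where $P$ projects onto its $L^2$ closure and $\mathcal F\subset\hat X$ is a fundamental domain.
* Spectral subspaces of $\nabla^*\nabla$ for bounded intervals have finite dimension.

Call a $\Gamma$-map $T$ *left Fredholm* if it is bounded below on a submodule of finite codimension. By the last fact, this holds on $H^s$, $s\ge 1$, whenever
$$\|u\|_{H^s}\le C(\|Tu\|+\|u\|_{H^{s-1}}).$$
If $T$ is left Fredholm, then $\operatorname{tr}1_{[0,\varepsilon]}(|T|)$ is finite for small $\varepsilon$ and decreases to $\dim\ker T$. Thus *an injective left Fredholm map is bounded below on submodules of arbitrarily small codimension.*

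**Lemma 4.** Let $T(z):Z\to Y$ be an entire family of left Fredholm $\Gamma$-maps. If $d(z)=\dim\ker T(z)$ depends only on $\operatorname{Re}z$, then it is constant.

*Proof.* We show that $d$ is constant near any $z_0$. Write $Z=Z_0\oplus Z_1$, with $\dim Z_0<\infty$ and $T(z_0)$ bounded below on $Z_1$. Write $Y=Y_0\oplus T(z_0)Z_1$. The block $T_{11}(z)$ is invertible on a small closed disc about $z_0$. There the Schur complement
$$F=T_{00}-T_{01}T_{11}^{-1}T_{10}:Z_0\to Y_0$$
is holomorphic, and $\dim\ker F(z)=d(z)$.

Suppose $\delta=d(z_1)-d(z_2)>0$ for two interior points of the disc. Restrict $F$ to $Z_0\ominus\ker F(z_2)$ and rescale so that $\|F\|^2\le\frac12$. Now $F(z_2)$ is injective, while $\dim\ker F(z)\ge\delta$ on the vertical chord through $z_1$.

For $0<\varepsilon<\frac12$ put $f_\varepsilon=\operatorname{tr}\log(F^*F+\varepsilon)$ and $G=(F^*F+\varepsilon)^{-1}$. Then
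$$\partial_{\bar z}\partial_zf_\varepsilon=\operatorname{tr}\big(G\,F'^*(1-FGF^*)F'\big)\ge0 .$$
So $f_\varepsilon$ is subharmonic. It is nonpositive, and at most $\delta\log\varepsilon$ on the chord. Therefore $f_\varepsilon(z_2)\le\omega\delta\log\varepsilon$, where $\omega>0$ is the harmonic measure of the chord seen from $z_2$. But dominated convergence gives $f_\varepsilon(z_2)/\log\varepsilon\to\dim\ker F(z_2)=0$, a contradiction. ∎

**Lemma 5.** Let $T_n\to T$ in norm be $\Gamma$-maps, with $T$ left Fredholm and $\dim\ker T_n=\dim\ker T$. Then every $x\in\ker T$ is a limit of vectors $x_n\in\ker T_n$.

*Proof.* Let $P_n,P$ be the kernel projections, of common trace $d$, and let $Q=1_{[0,\varepsilon]}(|T|)$. Since $\|(1-Q)P_n\|\le\|T-T_n\|/\varepsilon$, we have $\operatorname{tr}(P_nQP_n)\to d$. Hence
$$\liminf\operatorname{tr}(P_nPP_n)\ge d-\operatorname{tr}(Q-P).$$
Letting $\varepsilon\to0$ gives $\operatorname{tr}(P(1-P_n)P)\to0$. Thus $(1-P_n)P\to0$ strongly. ∎

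## 4. A complex line of local systems

Represent the homomorphism $\pi_1(X)\to\Gamma\to\mathbb Z$ by a real harmonic form $\alpha+\bar\alpha$, where $\alpha\ne0$ is holomorphic. On $\hat X$ this form equals $dh$ for a real function $h$. For $z\in\mathbb C$ put
$$D_z=\bar\partial+z\bar\alpha,\qquad Q_z(u,v)=(\rho D_zu,D_{-\bar z}v)+\int\langle u,v\rangle\,d\mu,$$
and let $\mathcal N_z=\{u\in H^1(E):Q_z(u,\cdot)=0\}$. We must prove that $\mathcal N_0=0$.

For real $\tau$, the operator $D_\tau$ is the $(0,1)$-part of the flat *unitary* connection
$$\nabla^\tau=\nabla+\tau(\bar\alpha-\alpha).$$
By flatness and integration by parts, sections satisfy
$$\|D_\tau u\|^2=\|(\partial-\tau\alpha)u\|^2=\tfrac12\|\nabla^\tau u\|^2.\tag{4.1}$$
There are no nonzero parallel $L^2$ sections, since $\hat X$ is connected and has infinite area.

For sections and forms put $\|u\|_{1,\tau}^2=\|u\|^2+\|\nabla^\tau u\|^2$. Kato's inequality $|d|u||\le|\nabla^\tau u|$ gives, uniformly in $\tau$,
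$$\|u\|_{L^4}\le C\|u\|_{1,\tau},\qquad \|u\|_\mu\le\varepsilon\|u\|_{1,\tau}+C_\varepsilon\|u\|.\tag{4.2}$$

### Prym differentials and their jets

Let $K_\tau=(\operatorname{ran}D_\tau)^\perp$. It consists of the $L^2$ $(0,1)$-forms with $\partial k=\tau\alpha\wedge k$. These are the antiholomorphic Prym differentials for $\nabla^\tau$, and they lie in every $H^s$.

At a zero $p$ of $\alpha$, of order $m=m_p$, choose a coordinate with $\alpha=d(\zeta^{m+1})$. Take these coordinates on disjoint discs $|\zeta|<2r_0$, and put $U_p=\{|\zeta|<r_0\}$. In a $\nabla$-flat trivialization, every $k\in K_\tau$ has the form
$$k=e^{2i\tau\operatorname{Im}\zeta^{m+1}}f\,d\bar\zeta,\qquad f=\sum_{j=0}^m a_j\bar\zeta^j.\tag{4.3}$$
Here $a_0,\dots,a_{m-1}\in E_p$ are constants and $a_m$ is an antiholomorphic function. Cauchy's estimates give $\|a_m\|_{C^2(U_p)}\le C\|k\|$, uniformly in $\tau$. Away from the zeros the same description holds with $m=0$.

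Let $I=\{(p,j):\alpha(p)=0,\ 0\le j<m_p\}$. This set is empty in genus one, which causes no difficulty below. Fix an integer $s\ge2+\sum m_p$, and define a $\Gamma$-map on $(0,1)$-forms by
$$J:H^s\to\bigoplus_{(p,j)\in I}E_p,\qquad (Jk)_{p,j}=\frac1{j!}\,\partial_{\bar\zeta}^j\Big(\frac{k}{d\bar\zeta}\Big)(0).$$
The exponential in (4.3) is $1+O(|\zeta|^{m+1})$, so $(Jk)_{p,j}=a_j$ for $k\in K_\tau$. For $I'\subset I$, let $J_{I'}$ be the corresponding part of $J$, and put $K_\tau(I')=K_\tau\cap\ker J_{I'}$.

**Lemma 6.** The dimensions of $\mathcal N_\tau$ and of each $K_\tau(I')$ are finite and independent of $\tau\in\mathbb R$. Moreover, $K_0(I)=0$.

*Proof.* The operators representing $Q_z$ on $H^1$ are polynomial in $z$. They are left Fredholm, because (4.1) and (4.2) give
$$\operatorname{Re}Q_z(u,u)\ge c\|u\|_{H^1}^2-C_z\|u\|^2.$$
For real $t$ we have $Q_{z+it}(u,v)=Q_z(e^{ith}u,e^{ith}v)$. So $e^{ith}$ maps $\mathcal N_{z+it}$ onto $\mathcal N_z$. It is unitary on $L^2$ and commutes with $1_{\mathcal F}$, so these two modules have the same dimension. Lemma 4 applies.

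Next, $K_\tau(I')$ is the kernel at $z=\tau$ of
$$T_{I'}(z)k=(\partial k-z\alpha\wedge k,\ J_{I'}k)\in H^{s-1}\oplus\bigoplus_{I'}E_p,\qquad k\in H^s.$$
This family is entire, and left Fredholm by ellipticity. Near $p$, the multiplier $e^{ith}$ is a constant unitary operator times $1+O(|\zeta|^{m+1})$. It therefore maps $\ker T_{I'}(z)$ onto $\ker T_{I'}(z+it)$. Lemma 4 applies again.

Finally, if $k\in K_0(I)$, then $k/\bar\alpha$ is a smooth section of $E$ killed by $\partial$. By (4.1) it is parallel, hence zero. ∎

**Lemma 7 (recurrence).** There are $\tau_n\to+\infty$ and smooth maps $g_n:X\to U(1)$ such that, for both signs,
$$g_n^{\pm1}\nabla^{\pm\tau_n}g_n^{\mp1}=\nabla\pm\beta_n,\qquad \beta_n\to0\text{ in }C^\infty,\tag{4.4}$$
and $Jg_n^{\mp1}\to J$ in operator norm on $H^s$. For every $k\in K_0(I')$ there are $k_n^\pm\in K_{\pm\tau_n}(I')$ with $Jk_n^\pm\to Jk$.

*Proof.* Fix $x_0\in X$, loops forming a basis of $H_1(X,\mathbb Z)$, and paths from $x_0$ to the zeros of $\alpha$. Dirichlet's approximation theorem gives $\tau_n\to\infty$ such that $\exp(\tau_n\int(\bar\alpha-\alpha))\to1$ along all these loops and paths. So there are imaginary harmonic forms $\beta_n\to0$ such that $\tau_n(\bar\alpha-\alpha)-\beta_n$ has periods in $2\pi i\mathbb Z$. Put
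$$g_n(x)=\exp\int_{x_0}^x\big(\tau_n(\bar\alpha-\alpha)-\beta_n\big).$$
Then (4.4) holds and $g_n(p)\to1$ at every zero. Near $p$,
$$g_n=g_n(p)\,e^{-\int_p\beta_n}\,e^{-2i\tau_n\operatorname{Im}\zeta^{m+1}}.$$
The first two factors tend to $1$ in $C^\infty$, and the last does not affect $J$. Hence $Jg_n^{\mp1}\to J$. It follows that
$$(g_n^{\pm1}\oplus1)\,T_{I'}(\pm\tau_n)\,g_n^{\mp1}\longrightarrow T_{I'}(0)\quad\text{in norm}.\tag{4.5}$$
By Lemmas 5 and 6 there are $k_n^\pm\in K_{\pm\tau_n}(I')$ with $g_n^{\pm1}k_n^\pm\to k$ in $H^s$. Then $Jk_n^\pm\to Jk$. ∎

## 5. The Prym pairing at infinity

From now on $\tau\to+\infty$. Put
$$r=r_p=\tau^{-1/(m_p+1)},\qquad \sigma_{p,j}=\frac{j+1}{m_p+1}\in(0,1)\quad\text{for }(p,j)\in I.$$
Let $W=W_\tau$ multiply the $(p,j)$ component by $\sqrt{c_{p,j}}\,\tau^{-\sigma_{p,j}}$. The constants $c_{p,j}>0$ are chosen in Lemma 8. For $k\in K_{\pm\tau}$ put
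$$N(k)=|WJk|,\qquad e(k)=\tau^{-1}\|k\|.$$
In the notation of (4.3),
$$r^{j+1}|a_j|\le CN(k)\quad(j<m),\qquad r^{m+1}\|a_m\|_{C^2(U_p)}\le Ce(k).\tag{5.1}$$

Call $k$ *$B$-tame* if $\|k\|\le B|Jk|$. Since every $\sigma_{p,j}<1$,
$$e(k)=o(1)N(k)\quad\text{for $B$-tame }k.\tag{5.2}$$
Here and below, $o(1)$ is uniform in the forms involved when $B$ is fixed.

Choose a smooth cutoff $0\le\psi\le1$ on $X$ that vanishes on each disc $|\zeta|\le r_p$, equals $1$ outside the discs $|\zeta|\le2r_p$, and satisfies $|\nabla^i\psi|\le Cr_p^{-i}$ on $U_p$ for $i\le2$.

**Lemma 8.** The constants $c_{p,j}>0$ can be chosen so that, for $B$-tame $k'\in K_{-\tau}$ and $k\in K_\tau$,
$$(\rho^{-1}k',k)=\langle WJk',WJk\rangle+o(1)N(k')N(k).$$

*Proof.* For $0\le j,l\le m$ and $F\in W^{2,4}$ compactly supported in $U_p$, consider
$$\mathcal I_{jl}(F)=\int\Phi\,\bar\zeta^j\zeta^lF\,d^2\zeta,\qquad \Phi=e^{-4i\tau\operatorname{Im}\zeta^{m+1}}.$$
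We have
$$\partial_\zeta\partial_{\bar\zeta}\Phi=-4(m+1)^2\tau^2|\zeta|^{2m}\Phi.$$
If $j=l=m$, two integrations by parts give $|\mathcal I_{mm}(F)|\le C\tau^{-2}\|F\|_{W^{2,1}}$. Otherwise $\nu=2m-j-l\ge1$. Split $F=(1-\psi)F+\psi F$ and integrate the second part by parts twice. Since $\tau^{-2}=r^{j+l+2}r^\nu$, this gives
$$|\mathcal I_{jl}(F)|\le Cr^{j+l+2}\Big[\sup_{|\zeta|\le2r}|F|+\int_{|\zeta|\ge r}\Big(\frac r{|\zeta|}\Big)^{\nu}\Big(\frac{|F|}{|\zeta|^2}+\frac{|\nabla F|}{|\zeta|}+|\nabla^2F|\Big)\Big].\tag{5.3}$$
In all cases, therefore,
$$|\mathcal I_{jl}(F)|\le Cr^{j+l+2}\|F\|_{W^{2,4}}.\tag{5.4}$$
If $\nu\ge1$ and $F$ is fixed with $F(0)=0$, the bracket in (5.3) tends to zero by dominated convergence.

Take a partition of unity whose member at $p$ is a radial function $\chi$, supported in $U_p$ and equal to $1$ near $p$. The pieces away from the zeros contribute $O(e(k')e(k))$ to the pairing, by the case $j=l=m=0$. The piece at $p$ is
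$$2\sum_{j,l=0}^m\mathcal I_{jl}\big(\chi\rho^{-1}\langle a'_j,a_l\rangle\big).$$
By (5.1), (5.2) and (5.4), the terms with $j=m$ or $l=m$ are $o(1)N(k')N(k)$. In the other terms, (5.3) lets us replace $\rho$ by $\rho(p)$ with an error of the same size.

It remains to compute $\mathcal I_{jl}(\chi)$ for $j,l<m$. Rotation through $2\pi/(m+1)$ shows that it vanishes if $j\ne l$. If $j=l$, put $\xi=\zeta^{m+1}$ and $\sigma=\sigma_{p,j}$. Then
$$\mathcal I_{jj}(\chi)=\frac1{m+1}\int_{\mathbb C}e^{-4i\tau\operatorname{Im}\xi}\,|\xi|^{2\sigma-2}\,\tilde\chi(\xi)\,d^2\xi,$$
where $\tilde\chi\in C_c^\infty$ equals $1$ near $0$. For $0<\sigma<1$, the Fourier transform of the Riesz kernel $|\xi|^{2\sigma-2}$ at frequency $y$ is a *positive* multiple of $|y|^{-2\sigma}$. The transform of $(1-\tilde\chi)|\xi|^{2\sigma-2}$ decays rapidly at infinity. Thus
$$2\rho(p)^{-1}\mathcal I_{jj}(\chi)=(c_{p,j}+o(1))\,\tau^{-2\sigma_{p,j}}$$
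for some $c_{p,j}>0$. This proves the lemma. ∎

The weights in $W$ have different orders in $\tau$. So closeness of $JK_{\tau_n}$ and $JK_{-\tau_n}$ would not by itself make the pairing nondegenerate. This is why Lemma 7 preserves the exact vanishing conditions $I'$.

**Proposition 9.** For every $\delta>0$ there is $B$ such that the following holds for $\tau=\tau_n$ and all large $n$. There is a submodule $K^\flat\subset K_{-\tau}$ of codimension less than $4\delta$ whose elements are $B$-tame. For each $k'\in K^\flat$ there is a $B$-tame $k\in K_\tau$ with
$$N(k)\le N(k'),\qquad |(\rho^{-1}k',k)|\ge\tfrac13N(k')^2.$$

*Proof.* Let $\Pi_n^\pm$ project onto the closure of $WJK_{\pm\tau_n}$, and put $\kappa=\dim K_0$. By Lemma 6, $\operatorname{tr}\Pi_n^\pm\le\kappa$.

*Step 1: the two projections have the same limit.* Let $\sigma_1<\dots<\sigma_\ell$ be the distinct values of $\sigma_{p,j}$. Put $I_i=\{(p,j):\sigma_{p,j}<\sigma_i\}$ and $I_{\ell+1}=I$. For $k\in K_0(I_i)$, let $y_i(k)$ have components $\sqrt{c_{p,j}}(Jk)_{p,j}$ where $\sigma_{p,j}=\sigma_i$, and zero elsewhere.

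The map $y_i$ has kernel $K_0(I_{i+1})$. The closures $G_i$ of the ranges are mutually orthogonal. Since $K_0(I)=0$, their dimensions sum to $\kappa$. Let $\Pi$ project onto $\bigoplus G_i$.

Given $k\in K_0(I_i)$, take $k_n^\pm\in K_{\pm\tau_n}(I_i)$ from Lemma 7. Then
$$\tau_n^{\sigma_i}\,WJk_n^\pm\to y_i(k).$$
Indeed, the components with smaller exponent vanish exactly, and those with larger exponent tend to zero. So $\Pi_n^\pm\Pi\to\Pi$ strongly, and $\operatorname{tr}(\Pi\,\Pi_n^\pm\Pi)\to\kappa$. Hence $\operatorname{tr}(\Pi_n^\pm-\Pi)^2\to0$, and so
$$\operatorname{tr}(\Pi_n^+-\Pi_n^-)^2\to0.\tag{5.5}$$

*Step 2: tameness.* The map $T_I(0)$ is injective and left Fredholm. So it is bounded below on a submodule $Z\subset H^s$ of codimension less than $\delta$. Put
$$\tilde K^\pm=K_{\pm\tau_n}\cap g_n^{\mp1}Z.$$
These submodules have codimension less than $\delta$ in $K_{\pm\tau_n}$. By (4.5), there is a fixed $B$ such that all their elements are $B$-tame for large $n$. In particular, $WJ$ maps $\tilde K^\pm$ isomorphically onto a closed subspace. Its projection $P^\pm$ satisfies $P^\pm\le\Pi_n^\pm$ and $\operatorname{tr}(\Pi_n^\pm-P^\pm)<\delta$.

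*Step 3: choice of $K^\flat$.* By (5.5),
$$\operatorname{tr}\big(P^-(1-P^+)P^-\big)\le\delta+o(1).$$
For large $n$, the spectral subspace of this operator for $[0,\frac12]$ therefore has codimension less than $3\delta$ in $\operatorname{ran}P^-$. Let $K^\flat$ be its preimage in $\tilde K^-$ under $WJ$.

Given $k'\in K^\flat$, put $y=WJk'$ and choose $k\in\tilde K^+$ with $WJk=P^+y$. Then $N(k)\le N(k')$ and $\langle y,P^+y\rangle\ge\frac12|y|^2$. Apply Lemma 8. ∎

## 6. An approximate inverse

For an $E$-valued $(0,1)$-form $\eta$, define the section
$$S\eta=\frac{\psi\,\eta}{2\tau\rho\,\bar\alpha}.$$
Define remainders $R_\pm$ by
$$D_\tau S\eta=\rho^{-1}\eta+R_-\eta,\qquad -D_{-\tau}S\eta=\rho^{-1}\eta+R_+\eta.\tag{6.1}$$
Since $(D_\tau-D_{-\tau})S\eta=\psi\rho^{-1}\eta$, we have
$$R_\pm\eta=\mp D_{\pm\tau}S\eta-(1-\psi)\rho^{-1}\eta.\tag{6.2}$$

**Lemma 10.**

(a) For $\eta\in H^1$, $\ \|S\eta\|_\mu+\|R_+\eta\|\le o(1)\|\eta\|_{1,\tau}$.

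(b) For $B$-tame $k\in K_{\pm\tau}$,
$$\|R_\pm k\|\le CN(k),\qquad \|Sk\|_\mu+\|R_\pm k\|_{L^{4/3}}\le o(1)N(k).$$

*Proof.* Put $\vartheta=r/(r+|\zeta|)$ on each $U_p$, and $\vartheta=0$ elsewhere. Then $\vartheta\to0$ in $L^4$. It also tends to zero in $L^2(|\mu|)$, because $|\mu|$ has no atoms. Direct integration on $U_p$ gives
$$\|\vartheta^2/r\|_{L^2}\le C,\qquad\|\vartheta^2/r\|_{L^{4/3}}\le Cr^{1/2}.\tag{6.3}$$

(a) The multiplier $Y=\psi/(2\tau\rho\bar\alpha)$ tends to zero uniformly, and
$$|\nabla Y|+(1-\psi)\le C(\vartheta+\tau^{-1}).$$
Hölder's inequality and (4.2) give $\|S\eta\|_{1,\tau}+\|(1-\psi)\eta\|\le o(1)\|\eta\|_{1,\tau}$. Now use (6.2) and (4.2).

(b) Write $N=N(k)$ and $e=e(k)=o(1)N$. In a $\nabla^{\pm\tau}$-flat frame on $U_p$, formula (4.3) gives
$$Sk=\frac{\psi F}{2(m+1)\rho},\qquad F=\tau^{-1}\sum_{j=0}^ma_j\bar\zeta^{\,j-m}.$$
By (5.1), for $|\zeta|\ge r$,
$$|F|\le C(Nr/|\zeta|+e),\qquad|\nabla F|\le C(Nr/|\zeta|^2+e).$$
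Also $|k|\le CN/r$ for $|\zeta|\le2r$. Using (6.2), we obtain on $U_p$
$$|Sk|\le C(N\vartheta+e),\qquad|R_\pm k|\le C(N\vartheta^2/r+e).$$
Outside the discs both quantities are at most $Ce$, by (4.3) with $m=0$. The claims follow from (6.3) and $\|\vartheta\|_{L^2(|\mu|)}\to0$. ∎

## 7. Proof of Theorem 3

Fix $\delta>0$ and take $\tau=\tau_n$ with $n$ large. We show that $\dim\mathcal N_\tau\le6\delta$. Constants may depend on $\delta$, but not on $n$.

**Removing the small spectrum.** The operator $\Delta=\bar\partial^*\bar\partial=\frac12\nabla^*\nabla$ on sections is injective. Choose $\varepsilon_0>0$ so that its spectral subspace $\Lambda$ for $[0,\varepsilon_0]$ has dimension less than $\delta$. The submodules
$$Z_\pm=g_n^{\mp1}(H^1\cap\Lambda^\perp)$$
have codimension less than $\delta$ in $H^1$. By (4.1) and (4.4),
$$\|v\|_{1,\pm\tau}\le C\|D_{\pm\tau}v\|\qquad(v\in Z_\pm).\tag{7.1}$$
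For $v\in Z_+$ put $\eta_v=g_n^{-1}\bar\partial\Delta^{-1}(g_nv)$. Elliptic regularity and (4.4) give
$$\|\eta_v\|_{1,\tau}\le C\|v\|,\qquad (D_\tau v,\eta_v)=(1+o(1))\|v\|^2.\tag{7.2}$$

By (7.1), $D_{-\tau}Z_-$ is closed. Its codimension in $\overline{\operatorname{ran}D_{-\tau}}$ is less than $\delta$. So the space of $L^2$ $(0,1)$-forms splits orthogonally as
$$K_{-\tau}\oplus D_{-\tau}Z_-\oplus Y_0,\qquad\dim Y_0<\delta.$$
For $u\in\mathcal N_\tau$, write $\rho D_\tau u=k'+w+w_0$ accordingly. Impose the three conditions
$$w_0=0,\qquad k'\in K^\flat,\qquad u_1:=u-Sk'\in Z_+.\tag{7.3}$$
The maps taking $u$ to $w_0$, $k'$ and $u_1$ are $\Gamma$-maps. So (7.3) defines a submodule of $\mathcal N_\tau$ of codimension at most $6\delta$. It suffices to show that this submodule is zero. Let $u$ belong to it, and put $a=\|u\|_\mu$.

**Step 1: a bound for $w$.** Since $k'\perp\operatorname{ran}D_{-\tau}$, the equation $Q_\tau(u,v)=0$ gives
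$$|(w,D_{-\tau}v)|\le a\|v\|_\mu\qquad(v\in H^1).$$
Choose $v\in Z_-$ with $D_{-\tau}v=w$. Then (7.1) and (4.2) give $\|w\|\le Ca$. Choosing $v=S\eta$ instead and using (6.1), we get
$$|(\rho^{-1}w,\eta)|\le Ca\big(\|S\eta\|_\mu+\|R_+\eta\|\big)\qquad(\eta\in H^1).\tag{7.4}$$

**Step 2: a bound for $k'$.** Let $k\in K_\tau$ be given by Proposition 9. Since $k\perp D_\tau u$, we have $(\rho^{-1}k',k)=-(\rho^{-1}w,k)$. By (7.4) and Lemma 10(b),
$$\tfrac13N(k')^2\le CaN(k)\le CaN(k').$$
So $N(k')\le Ca$. Lemma 10(b) now gives
$$\|R_-k'\|\le Ca,\qquad\|Sk'\|_\mu+\|R_-k'\|_{L^{4/3}}\le o(1)a.\tag{7.5}$$

**Step 3: $u_1$ is small.** By (6.1),
$$D_\tau u_1=\rho^{-1}w-R_-k'.$$
Hence $\|u_1\|_{1,\tau}\le Ca$ by (7.1). Pair the same identity with $\eta=\eta_{u_1}$. By (7.2), (7.4), Lemma 10(a), (7.5) and (4.2),
$$\tfrac12\|u_1\|^2\le|(\rho^{-1}w,\eta)|+\|R_-k'\|_{L^{4/3}}\|\eta\|_{L^4}\le o(1)\,a\,\|u_1\|.$$
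Thus $\|u_1\|\le o(1)a$. By (4.2), for every $\varepsilon>0$,
$$\|u_1\|_\mu\le(C\varepsilon+C_\varepsilon\,o(1))\,a.$$
So $\|u_1\|_\mu\le o(1)a$.

**Conclusion.** We have shown that
$$a=\|u\|_\mu\le\|Sk'\|_\mu+\|u_1\|_\mu\le o(1)\,a,$$
uniformly over all $u\in\mathcal N_\tau$ satisfying (7.3). For large $n$ this forces $a=0$. Then $u_1=0$ by Step 3, and $N(k')=0$ by Step 2. Tameness gives $k'=0$, so $u=0$.

Therefore $\dim\mathcal N_{\tau_n}\le6\delta$ for large $n$. By Lemma 6, $\dim\mathcal N_0\le6\delta$. Since $\delta$ was arbitrary and the dimension is faithful, $\mathcal N_0=0$. This proves Theorem 3, and with it Theorem 1. ∎
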